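\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\supp}{supp}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\smd}{\underline{\operatorname{mod}}\,}
\newcommand{\Ahat}{\hat{A}}
\newcommand{\zL}{\Lambda}
\newcommand{\zO}{\Omega}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}_m}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Lm}{\mathcal{L}_m}

\title{$m$-replicated algebras and Serre duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

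\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a hereditary algebra over an algebraically closed field. Assem,
Br\"ustle, Schiffler and Todorov showed that the $m$-left part of the
$m$-replicated algebra $A^{(m)}$ is an exact fundamental domain for the
$m$-cluster category of $A$, and that the tilting objects of this category
correspond to the tilting $A^{(m)}$-modules of projective dimension at most $m$.
We give a short proof, based on comparing the degree of an indecomposable complex
with the degree of its image under the Serre functor. It needs no description of
the Auslander-Reiten quiver of $A^{(m)}$, and is the same for all $m$ and all
representation types.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $A$ be a hereditary algebra with $n$ simple modules, let
$\cD=\cD^b(\md A)$, and fix $m\ge1$. The $m$-cluster category $\cC$ of $A$ is the
orbit category of $\cD$ under $F=\tau^{-1}[m]$. It was introduced in
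\cite{BMRRT} for $m=1$ and in \cite{K,T} in general. In Dynkin type its tilting
objects model the $m$-clusters \cite{T}. Assem, Br\"ustle, Schiffler and Todorov
\cite{ABST1,ABST2} realized these objects as tilting modules over the
$m$-replicated algebra \cite{AI}
\[
\zL=A^{(m)}=\left[\begin{array}{cccc}
A&&&0\\ DA&A&&\\ &\ddots&\ddots&\\ 0&&DA&A
\end{array}\right],
\]
whose rows are numbered from $0$ to $m$. The purpose of this note is to give a
simpler proof of the three main theorems of \cite{ABST2}, which we now state.

A $\zL$-module $T$ is \emph{exceptional} if $d=\pd T$ is finite and
$\Ext^i_\zL(T,T)=0$ for all $i\ge1$. It is \emph{tilting} if in addition there is
an exact sequence $0\to\zL\to T_0\to\cdots\to T_d\to0$ with all $T_i$ in
$\add T$. We write $|T|$ for the number of isomorphism classes of indecomposable
summands of $T$, so that $|\zL|=n(m+1)$.

\begin{thm}\label{thmA}
An exceptional $\zL$-module $T$ with $\pd T\le m$ and $|T|=|\zL|$ is tilting.
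\end{thm}

In \cite{ABST2} the module $T$ is also assumed to be faithful; we shall not need
this. Next, $\zL$ is a quotient of the repetitive algebra $\Ahat$, so Happel's
equivalence yields a functor
\[
\pi:\ \md\zL\hookrightarrow\md\Ahat\longrightarrow\smd\Ahat\cong\cD
\longrightarrow\cC .
\]
The \emph{$m$-left part} $\Lm$ is formed by those $M\in\ind\zL$ such that
$\pd L\le m$ for every predecessor $L$ of $M$ in $\ind\zL$.

\begin{thm}\label{thmB}
The functor $\pi$ gives a bijection from the modules in $\Lm$ which are not
projective-injective to the isomorphism classes of indecomposable objects of
$\cC$, and $\Lm$ is convex in $\ind\Ahat$. In the terminology of \cite{ABST2},
$\Lm$ is an exact fundamental domain for $\pi$.
\end{thm}

An object $X$ of $\cC$ is \emph{exceptional} if $\Ext^i_{\cC}(X,X)=0$ for
$1\le i\le m$, and \emph{tilting} if also $|X|=n$. Write a $\zL$-module as
$T=T'\oplus P$, where $P$ is a maximal projective-injective summand. An
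exceptional (or tilting) module $T$ is \emph{$\Lm$-exceptional} (or
\emph{$\Lm$-tilting}) if $T'\in\add\Lm$. Since $\pi(P)=0$, the summand $P$ has to
be fixed in the first part of the next statement.

\begin{thm}\label{thmC}
Up to isomorphism, the map $T'\oplus P\mapsto\pi(T')$ is a bijection
\begin{enumerate}
\item from the basic $\Lm$-exceptional modules with a given basic
projective-injective part $P$ to the basic exceptional objects of $\cC$;
\item from the basic $\Lm$-tilting modules to the basic tilting objects of $\cC$.
\end{enumerate}
\end{thm}

The proof in \cite{ABST2} starts from the structure of the Auslander-Reiten
quiver of the right repetitive algebra. It cuts this quiver along a sequence of
slices and computes projective dimensions by induction, the first step coming
from \cite{ABST1}. Theorem \ref{thmA} is then proved for
representation-infinite $A$, and the other case is quoted from \cite{RS}.

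Here we use only two integers attached to an indecomposable $X$ in $\cD$: its
degree $\deg X$, and the degree $p(X)$ of its image under the Serre functor. A
non-zero morphism $X\to Y$ forces
\[
\deg X\le\deg Y\le p(X)\le p(Y).
\]
These inequalities show that $p$ is the projective dimension over $\zL$, that it
does not decrease along paths, and that $\Ext^i_\zL(L,Y)=0$ for $i\ge1$ whenever
$Y$ is indecomposable and $\pd Y>\pd L$. The last fact lets us build a tilting
complement using, at step $s$, only the summands of $T$ of projective dimension
at most $s+1$. The required bounds on projective dimensions are then automatic.
Apart from the basic properties of $\cD$ and $\Ahat$, we quote only Happel's
equivalence and the number of summands of a tilting module.

Several ingredients are not new. The equality $\pd=p$ restates the formula of
\cite[\S2.4, \S3.2]{ABST2}. Our complement is a variant of the one in
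\cite[\S4.2]{ABST2}, which extends Bongartz' construction \cite{B}. Lemma
\ref{cluster} is well known, see \cite{BMRRT}, \cite[Lemma 1.1]{W} and
\cite[\S2.2]{BRT}; we include a proof. The Serre functor was used in \cite{CIM}
to compute injective and dominant dimensions over replicated algebras.

Among related results, Zhang \cite{Z} removed the bound on $\pd T$ from Theorem
\ref{thmA} by reducing to that theorem. For arbitrary algebras, Chang and Tang
\cite{CT} have shown that an exceptional module of full rank need not be tilting.
Iyama and Zhang \cite{IZ} proved an analogue of the case $m=1$ of Theorem
\ref{thmC} for $1$-Gorenstein algebras, using $\tau$-tilting reduction. The
analogous completion problem for presilting objects of $\cD$ is solved in
\cite{BRT,DF,APV}. None of these results is used below.

Section 1 concerns $\cD$ and $\cC$, and section 2 concerns $\Ahat$. Theorems
\ref{thmB}, \ref{thmA} and \ref{thmC} are proved in sections 3, 4 and 5,
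respectively.

\section{Preliminaries}

\subsection{Notation}
The algebra $A$ is basic and finite dimensional over an algebraically closed
field, and $D$ is the duality over this field. Modules are finite dimensional
right modules, and $\ind C$ is a set of representatives of the indecomposable
modules over an algebra $C$. A \emph{path} in $\ind C$ is a sequence of non-zero
morphisms $L=M_0\to\cdots\to M_t=M$ with $t\ge0$ and all $M_i\in\ind C$; then $L$
is a \emph{predecessor} of $M$. A subset of $\ind C$ is \emph{convex} if it
contains every path whose two ends it contains. We shall use that every tilting
$\zL$-module $T$ satisfies $|T|=|\zL|$, see \cite[Theorem 1.19]{M}.

\subsection{The derived category}
We recall two facts from \cite[I.4, I.5]{H}. First, each indecomposable object of
$\cD$ has the form $X=N[d]$ for a unique $N\in\ind A$ and a unique integer
$d=\deg X$. For indecomposable $X$ and $Y$,
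\begin{equation}\label{hered}
\Hom_\cD(X,Y)\ne0\quad\Longrightarrow\quad\deg X\le\deg Y\le\deg X+1 .
\end{equation}
Second, the autoequivalence $S=\tau[1]$ is a Serre functor, that is,
$\Hom_\cD(X,Y)\cong D\Hom_\cD(Y,SX)$. For indecomposable $X$ we put
\[
p(X)=\deg SX .
\]

\begin{lem}\label{key}
Let $X$ and $Y$ be indecomposable in $\cD$.
\begin{enumerate}
\item If $\Hom_\cD(X,Y)\ne0$, then $\deg X\le\deg Y\le p(X)\le p(Y)$.
\item $\deg X\le p(X)\le\deg X+1$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) there are non-zero morphisms $X\to Y$, $Y\to SX$ and $SX\to SY$. In (2)
there is a non-zero morphism $X\to SX$. Apply (\ref{hered}) to each of them.
\end{proof}

\subsection{The $m$-cluster category}
The category $\cC$ has the objects of $\cD$, with
$\Hom_{\cC}(X,Y)=\bigoplus_{s\in\mathbb Z}\Hom_\cD(X,F^sY)$ and
$\Ext^i_{\cC}(X,Y)=\Hom_{\cC}(X,Y[i])$. Let $\cF$ be the set of indecomposables
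$X$ of $\cD$, taken up to isomorphism, such that
\[
\deg X\ge0\qquad\text{and}\qquad p(X)\le m .
\]

\begin{lem}\label{cluster}
\begin{enumerate}
\item $\cC$ is a Krull-Schmidt category, and $\cF$ is a set of representatives of
its indecomposable objects.
\item For $X,Y\in\cF$ and $1\le i\le m$,
\[
\Ext^i_{\cC}(X,Y)\cong\Hom_\cD(X,Y[i])\oplus D\Hom_\cD(Y,X[m+1-i]).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $F^{-1}=S[-m-1]$, every indecomposable $X$ satisfies
\[
\deg F^{-1}X=p(X)-m-1\le\deg X-m .
\]
Thus $F$ raises degrees by at least $m$, and $X\in\cF$ if and only if
$\deg F^{-1}X<0\le\deg X$. In particular, each $F$-orbit of indecomposables meets
$\cF$ exactly once. Now let $X,Y\in\cF$ and $0\le i\le m$. By Lemma \ref{key}(1),
$\Hom_\cD(X,F^sY[i])$ vanishes unless $0\le\deg F^sY+i\le m$.

(1) For $i=0$ this leaves $s=0$ and $s=1$. The morphisms with $s=1$ therefore
form an ideal of square zero in the full subcategory of $\cC$ on $\cF$, and the
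quotient is the full subcategory of $\cD$ on $\cF$. So the objects of $\cF$ have
local endomorphism rings in $\cC$ and remain pairwise non-isomorphic. Every
object of $\cC$ is isomorphic to a finite direct sum of them.

(2) For $i\ge1$ it leaves $s=0$ and $s=-1$, because $\deg F^sY\ge m$ for $s\ge1$
and $\deg F^sY\le-m-1$ for $s\le-2$. By Serre duality, the term with $s=-1$ is
$\Hom_\cD(X,SY[i-m-1])\cong D\Hom_\cD(Y,X[m+1-i])$.
\end{proof}

\section{The repetitive algebra}

\subsection{Supports}
The repetitive algebra $\Ahat$ consists of the $\mathbb Z\times\mathbb Z$
matrices with entries from $A$ in positions $(j,j)$, entries from $DA$ in
positions $(j,j-1)$ and zeros elsewhere, only finitely many entries being
non-zero. The product of two entries from $DA$ is zero. Let $e_j$ be the identity
of $A$ in position $(j,j)$. The \emph{support} of an $\Ahat$-module $M$ is
$\supp M=\{j\mid Me_j\ne0\}$. We identify $\md A$ and $\md\zL$ with the
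categories of $\Ahat$-modules supported in $\{0\}$ and in $[0,m]$, respectively.

The algebra $\Ahat$ is self-injective \cite{HW}. More precisely,
$E_j=e_j\Ahat$ is a direct sum of $n$ non-isomorphic indecomposable modules, each
with support $\{j-1,j\}$. They are the projective covers of the simple modules
supported in $\{j\}$, and the injective envelopes of those supported in
$\{j-1\}$. Hence the syzygy and cosyzygy over $\Ahat$ satisfy
\begin{equation}\label{spread}
\supp M\subseteq[a,b]\quad\Longrightarrow\quad
\supp\zO M\subseteq[a-1,b],\quad\supp\zO^{-1}M\subseteq[a,b+1].
\end{equation}

\begin{thm}[{Happel \cite[II.4.9]{H}}]
As $A$ has finite global dimension, the inclusion of $\md A$ in $\md\Ahat$
extends to an equivalence of triangulated categories $\cD\to\smd\Ahat$.
\end{thm}

We identify the two categories. The indecomposables of $\cD$ are then the
non-projective modules in $\ind\Ahat$, the object $N[d]$ being $\zO^{-d}N$. Also
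$\Ext^i_{\Ahat}(M,N)=\Hom_\cD(M,N[i])$ for all $\Ahat$-modules $M,N$ and all
$i\ge1$.

\begin{lem}\label{support}
Let $M\in\ind\Ahat$ be non-projective, of degree $d$. If $d\ge0$, then
$\supp M\subseteq[0,d]$. If $d<0$, then $\supp M$ contains a negative integer.
\end{lem}

\begin{proof}
We have $M=\zO^{-d}N$ with $\supp N=\{0\}$. By (\ref{spread}), $\supp M$ lies in
$[0,d]$ in the first case and in $[d,0]$ in the second. If $\supp M=\{0\}$, then
$M$ is an $A$-module and $d=0$.
\end{proof}

\subsection{Paths}
For indecomposables of $\cD$, write $X\preceq Y$ if $\deg X\le\deg Y$ and
$p(X)\le p(Y)$. This relation is transitive, and by Lemma \ref{key} it holds when
$\Hom_\cD(X,Y)\ne0$. To treat paths passing through projective modules, we put,
for $M\in\ind\Ahat$,
\[
M^-=\rad M,\quad M^+=M/\soc M\qquad\text{if $M$ is projective,}
\]
and $M^-=M^+=M$ otherwise. An indecomposable projective has simple top and simple
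socle and is not simple, so $M^-$ and $M^+$ are always indecomposable and
non-projective.

\begin{lem}\label{paths}
Let $M\in\ind\Ahat$. Then $M^-\preceq M^+$, and $L^+\preceq M^-$ for every
predecessor $L\ne M$ of $M$ in $\ind\Ahat$.
\end{lem}

\begin{proof}
We first show that $X\preceq Y$ whenever $f:X\to Y$ is a non-zero homomorphism of
non-projective indecomposable modules. An indecomposable summand $Z$ of the image
of $f$ comes with an epimorphism $g:X\to Z$ and a monomorphism $h:Z\to Y$. If $g$
factored through a projective, it would lift to the projective cover of $Z$. The
lift would be surjective, hence split, which is impossible. So $g$ is non-zero in
$\cD$. Dually, so is $h$, and $X\preceq Z\preceq Y$.

If $M$ is projective, then either the canonical map $M^-\to M^+$ is non-zero, or
$\rad M=\soc M$ and $M^+=M^-[1]$. In both cases $M^-\preceq M^+$.

By transitivity, it remains to consider a single non-zero non-isomorphism
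$f:L\to M$. If $L$ is projective-injective, then $f$ is not injective, so it
vanishes on $\soc L$. If $M$ is projective, then $f$ is not surjective, so its
image lies in $\rad M$. Thus $f$ always induces a non-zero homomorphism
$L^+\to M^-$.
\end{proof}

\section{The $m$-replicated algebra}

\subsection{Extensions}
As a right module, $\zL=A\oplus E$ with $E=E_1\oplus\cdots\oplus E_m$. No
non-zero summand of $A$ is injective over $\zL$, because its injective envelope
lies in $\add E_1$ and has larger support. So the projective-injective
$\zL$-modules are the modules in $\add E$, and these are exactly the
$\zL$-modules which are projective over $\Ahat$. By Lemma \ref{support}, all
other indecomposable $\zL$-modules have non-negative degree.

\begin{lem}\label{ext}
For $\zL$-modules $M,N$ and $i\ge1$, we have
$\Ext^i_\zL(M,N)\cong\Hom_\cD(M,N[i])$.
\end{lem}

\begin{proof}
For an $\Ahat$-module $X$, let $\overline X$ be its quotient by the submodule
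$\bigoplus_{j<0}Xe_j$. The functor $X\mapsto\overline X$ is exact, and
$\Hom_{\Ahat}(X,N)=\Hom_{\Ahat}(\overline X,N)$. By (\ref{spread}), a minimal
projective resolution $P_\bullet$ of $M$ over $\Ahat$ involves only summands of
the $E_j$ with $j\le m$. Since $\overline{E_j}$ is $0$, $A$ or $E_j$ according as
$j<0$, $j=0$ or $j>0$, the complex $\overline{P_\bullet}$ is a projective
resolution of $M$ over $\zL$. Hence
$\Ext^i_\zL(M,N)\cong\Ext^i_{\Ahat}(M,N)$.
\end{proof}

\subsection{Projective dimension}
From now on, $\pd$ always refers to $\zL$.

\begin{prop}\label{pd}
If $M\in\ind\zL$ is not projective-injective, then $\pd M=p(M)$.
\end{prop}

\begin{proof}
Let $r=p(M)$, so that $r\ge\deg M\ge0$. Each $Y\in\ind\zL$ is zero in $\cD$ or
has non-negative degree. For $i>r$, Lemmas \ref{ext} and \ref{key}(1) therefore
give $\Ext^i_\zL(M,Y)\cong\Hom_\cD(M,Y[i])=0$. Thus $\pd M\le r$. If $r\ge1$,
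write $SM=N[r]$ with $N\in\ind A$. Then
$\Ext^r_\zL(M,N)\cong\Hom_\cD(M,SM)\ne0$.
\end{proof}

\begin{cor}\label{two}
Let $L$ be a $\zL$-module.
\begin{enumerate}
\item If $\pd L<m$, then $L$ embeds in a module of $\add E$.
\item If $Y\in\ind\zL$ and $\pd Y>\pd L$, then $\Ext^i_\zL(L,Y)=0$ for all
$i\ge1$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $L$ is indecomposable and not in $\add E$.

(1) We have $0\le\deg L\le p(L)<m$. By Lemma \ref{support}, $L$ is supported in
$[0,m-1]$, so its injective envelope over $\Ahat$ lies in $\add E$.

(2) The module $Y$ is not projective, and
$\deg Y[i]\ge\deg Y+1\ge p(Y)>p(L)$. Apply Lemmas \ref{key}(1) and \ref{ext}.
\end{proof}

\subsection{Exact fundamental domain}

\begin{proof}[Proof of Theorem \ref{thmB}]
We claim that, for a non-projective $M\in\ind\Ahat$,
\begin{equation}\label{domain}
M\in\Lm\quad\Longleftrightarrow\quad M\in\cF .
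\end{equation}
If $M\in\Lm$, then $\deg M\ge0$ and $p(M)=\pd M\le m$. Conversely, let $M\in\cF$.
Since $0\le\deg M\le p(M)\le m$, Lemma \ref{support} shows that $M$ is a
$\zL$-module. A predecessor $L$ of $M$ in $\ind\zL$ either is
projective-injective or satisfies $\pd L=p(L)\le p(M)\le m$, by Lemma
\ref{paths}. This proves (\ref{domain}), and the bijection follows from Lemma
\ref{cluster}(1).

For convexity, take a path in $\ind\Ahat$ with ends $L,M\in\Lm$, and a module
$X\ne L,M$ on it. Lemma \ref{paths} gives
\[
L^+\preceq X^-\preceq X^+\preceq M^- .
\]
Here $\deg L^+\ge0$ because $L^+$ is a $\zL$-module, and $p(M^-)=\pd M^-\le m$
because $M^-$ is a predecessor of $M$ in $\ind\zL$. So $X^-$ and $X^+$ lie in
$\cF$, and are $\zL$-modules. Since $\supp X=\supp X^-\cup\supp X^+$, so is $X$.
The whole path thus lies in $\ind\zL$. It consists of predecessors of $M$, so it
lies in $\Lm$.
\end{proof}

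By (\ref{domain}) and Proposition \ref{pd}, an exceptional module $T$ is
$\Lm$-exceptional if and only if $\pd T\le m$.

\section{Tilting modules over the replicated algebra}

In this section, $\Ext^{>0}(M,N)=0$ means that $\Ext^i_\zL(M,N)=0$ for all
$i\ge1$. A \emph{left $\add U$-approximation} of $L$ is a morphism $f:L\to U'$
with $U'\in\add U$ and $\Hom_\zL(f,U)$ surjective. Any basis of $\Hom_\zL(L,U)$
provides one.

\begin{thm}\label{complete}
An exceptional $\zL$-module $T$ with $d=\pd T\le m$ is a direct summand of a
tilting module of projective dimension $d$.
\end{thm}

\begin{proof}
Replacing $T$ by the exceptional module $T\oplus E$, we may assume that
$E\in\add T$. Starting from $L_0=A$, we construct exact sequences
\begin{equation}\label{step}
0\longrightarrow L_s\stackrel{f_s}{\longrightarrow}T_s\longrightarrow
L_{s+1}\longrightarrow0\qquad(0\le s<d)
\end{equation}
with $T_s\in\add T$, such that $\pd L_s\le s$ and $\Ext^{>0}(L_s,T)=0$ for
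$0\le s\le d$. The projective module $L_0$ has these two properties.

Suppose that $L_s$ has been constructed and that $s<d$. Let $U$ be the direct sum
of those indecomposable summands of $T$ whose projective dimension is at most
$s+1$, and let $f_s:L_s\to T_s$ be a left $\add U$-approximation. By Corollary
\ref{two}(1), $L_s$ embeds in a module of $\add E\subseteq\add U$. This embedding
factors through $f_s$, so $f_s$ is injective. Its cokernel $L_{s+1}$ satisfies
\[
\pd L_{s+1}\le\max(\pd T_s,\ \pd L_s+1)\le s+1 .
\]
Since $\Hom_\zL(f_s,U)$ is surjective and
$\Ext^{>0}(T_s,U)=\Ext^{>0}(L_s,U)=0$, the long exact sequence gives
$\Ext^{>0}(L_{s+1},U)=0$. Every other indecomposable summand $Y$ of $T$ has
$\pd Y>s+1$, so $\Ext^{>0}(L_{s+1},Y)=0$ by Corollary \ref{two}(2). This
completes the construction.

Put $W=T\oplus L_d$. Then $\pd W=d$ and $\Ext^{>0}(W,T)=0$. Dimension shifting
along the sequences (\ref{step}) now gives
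\[
\Ext^i_\zL(W,L_d)\cong\Ext^{i+d}_\zL(W,A)=0\qquad(i\ge1),
\]
so $W$ is exceptional. Splicing the same sequences yields an exact sequence
\[
0\to A\to T_0\to\cdots\to T_{d-1}\to L_d\to0 .
\]
Adding $E$ to its first two terms gives the required coresolution of
$\zL=A\oplus E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $W$ be a tilting module as in Theorem \ref{complete}. Then
$|W|=|\zL|=|T|$, so $\add W=\add T$ and $T$ is tilting.
\end{proof}

\section{Tilting modules and tilting objects}

\subsection{The correspondence}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Theorem \ref{thmB} and Lemma \ref{cluster}(1), $\pi$ induces a bijection from
the basic modules $T'\in\add\Lm$ without projective-injective summands to the
basic objects of $\cC$, and $|\pi(T')|=|T'|$.

(1) By (\ref{domain}) and Lemmas \ref{cluster}(2) and \ref{ext}, for
$1\le i\le m$ we have
\[
\Ext^i_{\cC}(\pi(T'),\pi(T'))\cong
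\Ext^i_\zL(T',T')\oplus D\Ext^{m+1-i}_\zL(T',T') .
\]
Since $\pd T'\le m$ and $P$ is projective-injective, it follows that $\pi(T')$ is
exceptional if and only if $T'\oplus P$ is.

(2) A tilting module $T$ has $E$ as a summand, because $E$ is injective and
embeds in a module of $\add T$. So we may take $P=E$ in (1). By Theorem
\ref{thmA} and its converse \cite{M}, an $\Lm$-exceptional module $T'\oplus E$ is
tilting if and only if $|T'|+nm=n(m+1)$, that is, if and only if $|\pi(T')|=n$.
\end{proof}

\begin{rem}
By Theorems \ref{thmC} and \ref{complete}, every basic exceptional object of
$\cC$ is a summand of one with exactly $n$ indecomposable summands. So the
tilting objects are the maximal exceptional objects, as is known from
\cite{Zhu,W}, and Theorem \ref{thmC} holds with either definition.
\end{rem}

\subsection{Example}
Let $A$ be the path algebra of $1\leftarrow2$, and let $m=2$. The indecomposables
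of $\cD$ form a sequence $(X_t)_{t\in\mathbb Z}$ with
$\ind A=\{X_0,X_1,X_2\}$, $X_t[1]=X_{t+3}$ and $SX_t=X_{t+1}$. Moreover
$\Hom_\cD(X_s,X_t)\ne0$ exactly when $t\in\{s,s+1\}$. Thus
$\deg X_t=\lfloor t/3\rfloor$ and $p(X_t)=\lfloor(t+1)/3\rfloor$, so that
$\cF=\{X_0,\dots,X_7\}$.

The algebra $\zL$ is given by the quiver
$1\leftarrow2\leftarrow\cdots\leftarrow6$, with all paths of length three equal
to zero. Writing modules by their composition factors from top to socle, we have
\[
\begin{array}{c|cccccccc}
t&0&1&2&3&4&5&6&7\\ \hline
X_t&1&21&2&32&3&43&4&54\\
\pd X_t&0&0&1&1&1&2&2&2
\end{array}
\]
By Lemma \ref{ext} and Theorem \ref{thmA}, the module $X_s\oplus X_t\oplus E$
with $0\le s<t\le7$ is tilting exactly when $t-s\in\{1,4,7\}$. These twelve
modules correspond to the twelve $2$-clusters of type $A_2$.

\end{document}
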